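# Resolution towers of arbitrary plane curve germs via Hankel determinants

Claude

*Autonomous unpublished manuscript*

**Table of contents**

§1. Introduction
§2. Means and Hankel polynomials of a monic polynomial
§3. Centers, toric modifications and maximal contact
§4. The Hankel resolution tower of a reduced germ
§5. A criterion for irreducibility and equi-singularity
§6. Three families showing sharpness
§7. Projective curves

## §1. Introduction

A germ of a plane curve can be resolved by a tower of toric modifications, once suitable coordinates have been found at every center. A'Campo and Oka [3, Theorem (4.5)] showed that no search is needed for an irreducible Weierstrass polynomial $f\in\mathbf C\{x\}[y]$. The coordinates come from the Tschirnhausen approximate roots of Abhyankar–Moh [2], which are written down from the coefficients of $f$ before any modification is made. Two hypotheses are essential there. If $f$ is reducible, the approximate roots may miss the centers (Example (4.6)). In characteristic $p$, the $d$-th approximate root is not defined when $p$ divides $d$.

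We remove both hypotheses. To a reduced Weierstrass polynomial $f$ of degree $n$, over an algebraically closed field $k$ of any characteristic, we attach Hankel determinants $H_1,\dots,H_n\in k[[x]][y]$. We prove that at every center one of them is a coordinate of maximal contact (Theorem (4.3)). Hence they supply all the coordinates of a resolution tower (Theorem (4.4)), and neither $f$ nor the $H_a$ need be factored. For irreducible $f$ we obtain the formulas of [3, Theorem (4.5)], even when $p\mid n$ or $f$ is inseparable; that theorem itself is recovered in Proposition (4.5). In characteristic zero the entries of the determinants are the power sums of the roots. In characteristic $p$ they are obtained by applying a Frobenius splitting to the expansion of $\lambda/f$, where $\lambda=y^{n-1}$ if $f$ is irreducible, and $\lambda$ is a general Weierstrass polynomial otherwise.

The existence of toric towers with coordinates chosen step by step is well known [12, 5], as is the existence of key polynomials in every characteristic [14, 8]. What is new here is the closed formula. The Abhyankar–Moh theory has been extended to certain reducible curves [11, 15], to quasi-ordinary polynomials [9, 10], and to positive characteristic and henselian fields [8, 4], always with the order of the root prime to the characteristic. In characteristic zero, curves of maximal contact can also be found among the branches of the higher polars $\partial^jf/\partial y^j$, by the Kuo–Lu lemma in the form of [7, Lemma 3.1]. This method is not available in characteristic $p$, where $\partial f/\partial y$ may vanish. We use the classical relation between Hankel determinants and continued fractions [16], and Hironaka's notion of maximal contact. The use of $q$-th powers to detect integrality is familiar from the normalization algorithm of Leonard–Pellikaan [13].

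In §5 we show that the orders of the leading coefficients of the $H_a$ decide irreducibility and give the weight vectors (Theorem (5.1)). In §6 we show that the roots, the denominators and the auxiliary choice which enter our construction in characteristic $p$ cannot be dispensed with. In §7 we obtain one list of polynomials for all the singular points of a projective curve (Theorem (7.1)).

## §2. Means and Hankel polynomials of a monic polynomial

Let $k$ be algebraically closed of characteristic $p\ge0$. Put $\mathcal O=k[[x]]$ and $K=k((x))$, and let $v$ be the valuation of $\bar K$ with $v(x)=1$. Degrees are taken in $y$, and $V_a\subset K[y]$ is the space of polynomials of degree $<a$. A *Weierstrass polynomial* is a monic element of $\mathcal O[y]$ which is a power of $y$ modulo $x$. We write norms additively. Since $K$ is complete, two norms on a finite-dimensional $K$-space differ by a bounded amount.

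Throughout, $f\in\mathcal O[y]$ is monic of degree $n$ and square-free in $K[y]$. It may be inseparable. Put
$$w_f(P)=\min\{v(P(\beta));\ \beta\in\bar K,\ f(\beta)=0\}.$$
This is a norm on $V_n$, and $w_f(PP')\ge w_f(P)+w_f(P')$. A *factor* of $f$ is a non-constant monic divisor $g$. We denote by $\mathbf 1_g\in K[y]$ a polynomial congruent to $1$ modulo $g$ and to $0$ modulo $f/g$.

**Definition (2.1).** A *mean* of $f$ is a $K$-linear form $\ell:K[y]\to K$ such that
$$v(\ell(1))=0,\qquad v(\ell(P))\ge w_f(P)\quad\text{for all }P.$$
It is *faithful* if $v(\ell(\mathbf 1_g))=0$ for every factor $g$ of $f$.

A mean vanishes on the ideal $(f)$. If $\ell$ is faithful, then $\ell_g(P):=\ell(\mathbf 1_gP)$ is a mean of $g$. Every mean of an irreducible polynomial is faithful. If $p=0$ or $p>n$, the trace $P\mapsto\sum_\beta P(\beta)$ is a faithful mean, because it sends $\mathbf 1_g$ to $\deg g$.

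Assume now $p>0$. For a power $q$ of $p$, put
$$\sigma_q\Big(\sum c_ix^i\Big)=\sum c_{qi}^{1/q}x^i .$$
This map is additive and satisfies $\sigma_q(b^qc)=b\,\sigma_q(c)$ for $b,c\in K$.

**Proposition (2.2).** *Let $L$ be a $K$-linear form on $K[y]$ vanishing on $(f)$. For all large $q$,*
$$w_f(P)>0\ \Longrightarrow\ L(P^q)\in x\mathcal O. \tag{2.2.1}$$
*Whenever (2.2.1) holds, the map $\ell(P):=\sigma_q(L(P^q))$ is $K$-linear and satisfies $v(\ell(P))\ge w_f(P)$. Moreover $v(\ell(\mathbf 1_g))=0$ if and only if the coefficient of $x^0$ in $L(\mathbf 1_g)$ is non-zero.*

*Proof.* There is a constant $c$ with $v(L(P))\ge w_f(P)-c$ for all $P$. The positive values of $w_f$ are at least $1/n$, and $w_f(P^q)=qw_f(P)$. This gives (2.2.1) for large $q$.

Linearity follows from the properties of $\sigma_q$. For an integer $j<w_f(P)$, apply (2.2.1) to $x^{-j}P$ to get $v(\ell(P))\ge j+1$. This proves the inequality. The last assertion holds because $\mathbf 1_g^q\equiv\mathbf 1_g$ modulo $f$. Q.E.D.

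Write $[\psi]$ for the coefficient of $y^{-1}$ in $\psi\in K((1/y))$. If $f$ is a Weierstrass polynomial, let $q(f)$ be the least power $q$ of $p$ such that $w_f(P)>0$ implies $P^q\in\mathcal O[y]+fK[y]$. The classes with $w_f>0$ form the radical of the normalization of $\mathcal O[y]/(f)$. The conductor has colength $2\delta$ in this normalization, where $\delta$ is the delta invariant of the germ. So every power $q\ge2\delta$ has the required property.

**Corollary (2.3).** *Let $p>0$, let $f$ and $\lambda$ be Weierstrass polynomials of degrees $n$ and $n-1$, and let $q\ge q(f)$ be a power of $p$. Expand $\lambda/f=\sum_{i\ge0}s_iy^{-i-1}$. Then*
$$\ell(y^i)=\sigma_q(s_{qi}) \tag{2.3.1}$$
*defines a mean of $f$. If $f$ is irreducible, this mean is faithful for every $\lambda$, in particular for $\lambda=y^{n-1}$. In general it is faithful for $\lambda$ outside finitely many affine hyperplanes, which involve only finitely many Taylor coefficients of $\lambda$.*

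*Proof.* Take $L(P)=[P\lambda/f]$. Since $\lambda/f\equiv1/y$ modulo $x$, we have $s_0=1$ and $s_i\in x\mathcal O$ for $i\ge1$. If $w_f(P)>0$, then $P^q$ lies in the maximal ideal $(x,y)$ of $\mathcal O[y]/(f)$. Hence (2.2.1) holds, and $\ell(1)=1$.

For each factor $g$, the coefficient of $x^0$ in $L(\mathbf 1_g)$ is an affine function of finitely many Taylor coefficients of $\lambda$. It is not identically zero: for $\lambda=y^{\deg g-1}f/g$ we have $L(\mathbf 1_g)=[y^{\deg g-1}/g]=1$. Q.E.D.

We return to arbitrary characteristic. For a mean $\ell$, put $\mu_i=\ell(y^i)\in\mathcal O$. Its *Hankel polynomials* are
$$H_a=\det\begin{pmatrix}\mu_0&\mu_1&\cdots&\mu_a\\ \vdots&&&\vdots\\ \mu_{a-1}&\mu_a&\cdots&\mu_{2a-1}\\ 1&y&\cdots&y^a\end{pmatrix},\qquad a=1,\dots,n.$$
The coefficient of $y^a$ in $H_a$ is $\Delta_a=\det(\mu_{i+j})_{0\le i,j<a}$, and $\ell(H_aP)=0$ for $P\in V_a$. If $\Delta_a\ne0$, this orthogonality characterizes $H_a$ up to a scalar among polynomials of degree $a$. When $f$ and $\lambda$ lie in $k[x,y]$, so do the Hankel polynomials of the trace and of (2.3.1).

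The *series* of $\ell$ is $\psi=\sum\mu_iy^{-i-1}$. We have $\ell(P)=[P\psi]$, so $f\psi$ is a polynomial. The Euclidean algorithm gives the convergents $S_i/Q_i$ of the continued fraction of $\psi$. The first is $S_0/Q_0=0/1$, the last is $\psi$, and
$$S_iQ_{i-1}-S_{i-1}Q_i=\pm1,\qquad \deg(Q_i\psi-S_i)<-\deg Q_i . \tag{2.4}$$

**Lemma (2.5).** *If $i\ge1$ and $a=\deg Q_i$, then $\Delta_a\ne0$ and $Q_i\in K^*H_a$.*

*Proof.* By (2.4), $\ell(Q_iV_a)=0$. If $\Delta_a=0$, there are a non-zero $Q\in V_a$ and a polynomial $S$ with $\deg(Q\psi-S)<-a$. Then the polynomial $S_iQ-SQ_i$ has negative degree, so it vanishes. Thus $Q_i$ divides $Q$, which is impossible. Q.E.D.

## §3. Centers, toric modifications and maximal contact

**(3.1) Centers.** Let $X\to X_0=\operatorname{Spec}k[[x,y]]$ be a composition of blowing-ups of closed points. A closed point $\Xi\in X$ is a *center* if it lies on exactly one component $E=\{u=0\}$ of the total transform of $\{x=0\}$. Let $A$ be its local ring. Then $x=\text{unit}\cdot u^a$ in $A$, and we call $a$ the *degree* of $\Xi$. The origin of $X_0$ is a center of degree 1. We identify functions with their pull-backs, so that $K[y]\subset A[1/u]$.

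Let $\nu$ be the order along $E$; on $K$ it equals $av$. For a non-zero element $h$ of the fraction field of $A$, write
$$h=u^{\nu(h)}\tilde h,\qquad m(h)=m_\Xi(h):=\operatorname{ord}_\Xi(\tilde h|_E).$$
The following properties are immediate.

- $m(hh')=m(h)+m(h')$.
- $m(h)=m(h')$ if $\nu(h-h')>\nu(h)$.
- For $h\in A[1/u]$ we have $m(h)\ge0$, with equality exactly when $\tilde h$ is a unit of $A$.

For a polynomial $h$, the strict transform is $\{\tilde h=0\}$, and $m(h)=1$ means that $(u,\tilde h)$ is a coordinate system at $\Xi$.

A *branch* is an irreducible Weierstrass polynomial $g$. We write $\operatorname{ord}_g$ for the order on its normalization. The branch *passes through* $\Xi$ if $m(g)>0$. A *curvette* at $\Xi$ is a branch with $m(g)=1$.

**Lemma (3.2).** *Let $\Xi$ be a center of degree $a$.*

(1) *A branch $g$ through $\Xi$ has degree $a\,m(g)$. For every coordinate system $(u,z)$ of $A$, there is a curvette $\varphi$ with $z=\text{unit}\cdot\tilde\varphi$.*

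(2) *Every non-zero $P\in V_a$ equals $\text{unit}\cdot u^{\nu(P)}$. Hence $v(P(\beta))=\nu(P)/a$ for each root $\beta$ of a branch through $\Xi$. A monic $h\in K[y]$ of degree $a$ with $m(h)=1$ is a curvette.*

(3) *$V_a$ has a basis $P_0,\dots,P_{a-1}$ with $\nu(P_\alpha)=\alpha$. In particular $\nu$ takes every integer value on $V_a$.*

*Proof.* (1) We have $\deg g=\operatorname{ord}_gx=a\operatorname{ord}_gu=a\,m(g)$. The curve $\{z=0\}$ is different from $E$, so it is the strict transform of a branch.

(2) By Weierstrass preparation, a non-zero $P\in K[y]$ is the product of a power of $x$, a unit of $k[[x,y]]$, and branches dividing $P$ in $K[y]$. Now apply (1).

(3) Choose one element of $V_a$ for each class modulo $a$ taken by $\nu$ on $V_a$. These elements are linearly independent. Suppose $P,P'\in V_a$ have the same $\nu$. By (2), $P/P'$ is a unit, with some value $c\in k$ at $\Xi$. Then $(P-cP')/u^{\nu(P)}$ vanishes at $\Xi$, so (2) gives $\nu(P-cP')>\nu(P)$. By successive approximation and the completeness of $K$, the chosen elements span $V_a$. So all $a$ classes occur, and it remains to multiply by powers of $x$. Q.E.D.

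**(3.3) Maximal contact.** Let $f_\Xi$ be the product of the branches of $f$ through $\Xi$, and assume $f_\Xi\ne1$. For a coordinate system $(u,z)$ of $A$, the *contact* of $z$ with $f$ is
$$\gamma(z)=\min_g\frac{\operatorname{ord}_gz}{\operatorname{ord}_gu}\in(0,\infty],$$
where $g$ runs over the branches of $f_\Xi$. For a polynomial $h$ with $m(h)=1$, put $\gamma(h)=\gamma(\tilde h)$. We say that $h$ *has maximal contact at* $\Xi$ if $m(h)=1$ and $\gamma(h)\ge\gamma(z)$ for every coordinate system $(u,z)$. By Lemma (3.2)(1), it suffices to compare with curvettes. For a curvette $\varphi$,
$$a\,w_{f_\Xi}(\varphi)=\nu(\varphi)+\gamma(\varphi). \tag{3.3.1}$$

**(3.4) Toric modifications** (see [3, §3]; the construction does not depend on the characteristic). Assume $m_\Xi(f)\ge2$, and fix coordinates $(u,z)$. For each branch $g$ of $f_\Xi$ other than $\{z=0\}$, write
$$(\operatorname{ord}_gu,\operatorname{ord}_gz)=m_\Xi(g)\,(e,b)/e,\qquad \gcd(e,b)=1.$$
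Take the coarsest regular subdivision of the positive quadrant containing all these *weight vectors* $(e,b)$. The associated toric modification is a composition of point blowing-ups.

Let $(e',b')$ be the neighbor of $(e,b)$ with $eb'-e'b=1$. The corresponding chart has coordinates
$$u'=u^{b'}/z^{e'},\qquad t=z^e/u^b,$$
and $u=u'^et^{e'}$. On $g$ the function $t$ has a non-zero value $c$. So $g$ passes through $\Xi'=(0,c)$, which is a center of degree $ae$, and $m_{\Xi'}(g)=m_\Xi(g)/e$. If $\{z=0\}$ is a branch of $f$, it becomes transversal to the exceptional divisor at a smooth point which lies on no other branch. In particular $\sum_{\Xi'}m_{\Xi'}(f)\le m_\Xi(f)$.

**Lemma (3.5).** *If $\gamma(z)$ is maximal, then $m_{\Xi'}(f)<m_\Xi(f)$ for each new center $\Xi'$.*

*Proof.* Otherwise all branches of $f_\Xi$ pass through $\Xi'$ and $e=1$. Then $z/u^b$ has the same value $c$ on all of them, and $\gamma(z-cu^b)>b=\gamma(z)$. Q.E.D.

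## §4. The Hankel resolution tower of a reduced germ

**A. Centers common to all branches.** In (4.1) and (4.2), $\Xi$ is a center of degree $a$ with $f_\Xi=f$. We let $\ell$ be any mean of $f$, with series $\psi$, and we write $w=w_f$.

**Proposition (4.1).** *We have $\Delta_a\ne0$, and $h=H_a/\Delta_a$ is a curvette of maximal contact at $\Xi$. Every curvette $\varphi$ at $\Xi$ satisfies $\nu(\varphi-h)\ge\nu(\varphi)+\gamma(\varphi)$. In particular, all curvettes at $\Xi$ have the same $\nu$.*

*Proof.* Let $P\in V_a$ be non-zero. By Lemma (3.2) there is $P'\in V_a$ with $\nu(P')=-\nu(P)$, and $PP'$ is a unit of $A$. Let $c\ne0$ be its value at $\Xi$. All branches of $f$ pass through $\Xi$, so $w(PP'-c)>0$. Hence
$$\ell(PP')\equiv c\,\ell(1)\not\equiv0\pmod x .$$
Thus the bilinear form $\ell(PP')$ is non-degenerate on $V_a$, that is, $\Delta_a\ne0$.

Let $\varphi\ne h$ be a curvette, and apply this to $P=\varphi-h\in V_a$. Since $\ell(hP')=0$,
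$$0=v(\ell(PP'))=v(\ell(\varphi P'))\ge w(\varphi)-\nu(P)/a .$$
By (3.3.1) this is the stated inequality. Therefore
$$h=u^{\nu(\varphi)}(\tilde\varphi-\text{unit}\cdot u^j)\qquad\text{with } j\ge\gamma(\varphi)>0 .$$
So $m(h)=1$ and $\gamma(h)\ge\gamma(\varphi)$. By Lemma (3.2)(2), $h$ is a curvette. Q.E.D.

The next lemma says that, up to the order of contact, $\psi$ has only a simple pole along a curvette.

**Lemma (4.2).** *For each curvette $\varphi$ at $\Xi$ there is a non-zero $T\in V_a$ such that*
$$\nu(\psi-T/\varphi)\ge\nu(T/\varphi)+\gamma(\varphi).$$

*Proof.* Put $\gamma=\gamma(\varphi)$. If $\gamma=\infty$, then $f=\varphi$ and we take $T=f\psi$. Assume $\gamma<\infty$. Put $\psi_0=\psi$ and $\varphi\psi_{j-1}=T_j+\psi_j$, where $T_j\in V_a$ is the polynomial part. Then
$$\psi=\sum_{j=1}^JT_j\varphi^{-j}+\psi_J\varphi^{-J}. \tag{4.2.1}$$
The polynomial $f\psi_J\in V_n$ is congruent to $\varphi^J\cdot f\psi$ modulo $f$, so $w(f\psi_J)\ge Jw(\varphi)+w(f\psi)$. The norms $w$ and $\nu/a$ on $V_n$ differ by a bounded amount. By (3.3.1) we get $\nu(\psi_J\varphi^{-J})\ge J\gamma-\text{const}$, which tends to infinity.

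It remains to estimate the $T_j$. Consider the non-zero linear form $\Lambda(P)=[P/\varphi]$ on the field $K[y]/(\varphi)$. We identify this field with $V_a$; its valuation is then $\nu/a$, by Lemma (3.2)(2). For $P\in V_a$ we have $\deg(P\psi_j/\varphi)\le-2$, and so
$$\ell(P\varphi^{j-1})=[P\psi_{j-1}]=\Lambda(PT_j).$$
In particular $T_1\neq0$. The number $\kappa=\inf\{v(\Lambda(P))-\nu(P)/a;\ 0\ne P\in V_a\}$ is finite. If $T_j\ne0$, multiplication by $T_j$ is a bijection of the field which shifts valuations by $\nu(T_j)/a$. Hence
$$\kappa+\nu(T_j)/a=\inf_{0\ne P\in V_a}\big(v(\ell(P\varphi^{j-1}))-w(P)\big).$$
Since $\ell$ is a mean, the right side is $0$ for $j=1$ and is at least $(j-1)w(\varphi)$ in general. By (3.3.1),
$$\nu(T_j\varphi^{-j})\ge\nu(T_1/\varphi)+(j-1)\gamma .$$
Take $T=T_1$ and let $J$ be large in (4.2.1). Q.E.D.

**B. Arbitrary centers.** When some branches miss $\Xi$, the degree of $\Xi$ no longer tells which Hankel polynomial to use. We select it by following the continued fraction of $\psi$ until it first reaches a prescribed accuracy along $E$.

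**Theorem (4.3).** *Let $\ell$ be a faithful mean of $f$. For every center $\Xi$ with $m_\Xi(f)>0$, there is an index $j\le n$ such that $\Delta_j\ne0$ and $H_j$ has maximal contact at $\Xi$.*

*Proof.* Put $g=f_\Xi$, and let $\psi_g$ be the series of the mean $\ell_g$ of $g$. The form $\ell-\ell_g$ vanishes on $(f/g)$, so $\psi':=\psi-\psi_g$ has denominator $f/g$. As $m(f/g)=0$, we have $\psi'\in A[1/u]$.

By Proposition (4.1) for $g$, there is a curvette $\varphi$ of maximal contact. Put $z=\tilde\varphi$ and $\gamma=\gamma(\varphi)$. By Lemma (4.2) for $g$ and Lemma (3.2)(2), there are a unit $U\in A$ and an integer $M$ with
$$\psi=Uu^M/z+\psi'+\varepsilon,\qquad \nu(\varepsilon)\ge M+\gamma . \tag{4.3.1}$$
Let $i$ be the least index such that
$$\nu(\psi-S_i/Q_i)\ge M+\gamma . \tag{4.3.2}$$
It exists, because the last convergent is $\psi$.

By (4.3.1) and (4.3.2), the function $Uu^M/z+\psi'-S_i/Q_i$ has order at least $M+\gamma$ along $E$. Multiplying it by $z\tilde Q_iu^{-M}$, we obtain
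$$\nu(U\tilde Q_i+zB)\ge\gamma>0\qquad\text{for some } B\in A[1/u].$$
This forces $\nu(B)\ge0$, that is, $B\in A$. Hence
$$\tilde Q_i\in(z,\,u^{\lceil\gamma\rceil})A, \tag{4.3.3}$$
where $u^\infty$ means $0$. In particular $m(Q_i)\ge1$, and therefore $i\ge1$.

Now put $\eta=\psi-S_{i-1}/Q_{i-1}$. By the choice of $i$, we have $\nu(\eta)<M+\gamma$. We compute $m(\eta)$ in two ways. By (2.4) and (4.3.2), $\eta$ differs from $\pm1/(Q_iQ_{i-1})$ by a term of order greater than $\nu(\eta)$. So
$$m(\eta)=-m(Q_i)-m(Q_{i-1}).$$
On the other hand $m(\eta)=m(\eta-\varepsilon)$, and $zQ_{i-1}(\eta-\varepsilon)\in A[1/u]$ by (4.3.1). So
$$m(\eta)\ge-1-m(Q_{i-1}).$$
It follows that $m(Q_i)=1$. By (4.3.3), $\gamma(Q_i)\ge\gamma$, so $Q_i$ has maximal contact. Multiplication by an element of $K^*$ changes $\tilde Q_i$ only by a unit, and Lemma (2.5) completes the proof. Q.E.D.

We can now build the tower. Start at the origin with $u=x$. At a center $\Xi$ with $m_\Xi(f)\ge2$, take the first $H_j$ given by Theorem (4.3). Make the modification (3.4) in the coordinates $(u,\tilde H_j)$, and continue at each new center with the function $u'$. Stop at the centers with $m_\Xi(f)=1$, where the total transform has normal crossings.

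By induction on $m_\Xi(f)$, at most $m_\Xi(f)-1$ modifications are made at and above $\Xi$. Indeed, Lemma (3.5) and the inequality preceding it give
$$1+\sum_{\Xi'}(m_{\Xi'}(f)-1)\le m_\Xi(f)-1 .$$
This proves the first part of our main result.

**Theorem (4.4).** *Let $k$ be algebraically closed of any characteristic, and let $f\in k[[x]][y]$ be monic and square-free of degree $n$. Let $H_1,\dots,H_n$ be the Hankel polynomials of a faithful mean of $f$. (For a Weierstrass polynomial, one may take the trace if $p=0$, and a faithful mean (2.3.1) if $p>0$.)*

(1) *The germ of $\{xf=0\}$ at the origin has a good resolution composed of at most $n-1$ toric modifications. Each is made in coordinates $(u,\,H_j/u^{\nu(H_j)})$, and all these coordinates are Laurent monomials in $x,H_1,\dots,H_n$.*

(2) *Suppose $f$ is a branch. Then the tower is a chain $X_N\to\dots\to X_0$ with weight vectors $(a_i,b_i)$, where $a_i\ge2$ and $a_1\cdots a_N=n$. Let $\Xi_i\in X_i$ be the center through which $f$ passes, and let $\nu_i$ be the order along its divisor $\{u_i=0\}$. Put*
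$$n_i=a_1\cdots a_i,\qquad h_i=H_{n_i}/\Delta_{n_i}\qquad(0\le i\le N).$$
*Then $h_i$ is a branch of degree $n_i$, $h_N=f$, and $X_i\to X_0$ is a good resolution of $h_i$. The functions $u_i$ and $z_i=h_i/u_i^{\nu_i(h_i)}$ are coordinates at $\Xi_i$, and for $i<j$*
$$h_j=u_i^{\nu_i(h_j)}\Big(c_{ij}\big(z_i^{a_{i+1}}-\xi_{i+1}u_i^{b_{i+1}}\big)^{n_j/n_{i+1}}+\text{higher terms}\Big)$$
*with $c_{ij},\xi_{i+1}\in k^*$. The multiplicities and intersection numbers are*
$$\nu_i(h_j)=n_in_j\sum_{s=1}^{i}\frac{a_sb_s}{n_s^2}\quad(i\le j),\qquad I(h_i,h_j)=n_in_j\sum_{s=1}^{i+1}\frac{a_sb_s}{n_s^2}\quad(i<j).$$

*Proof of (2).* Each modification produces one new center. By (3.4), $\Xi_i$ has degree $n_i$ and $m_{\Xi_i}(f)=n/n_i$. Lemma (3.5) gives $a_i\ge2$. By Proposition (4.1), $h_i$ is a curvette of maximal contact at $\Xi_i$, and by Lemma (3.2)(2) no Hankel polynomial of lower index gives a coordinate there. Replacing $H_{n_i}$ by $h_i$ changes the coordinate by a unit, which does not affect the modification. At $\Xi_N$ the maximal contact is infinite, so $h_N=f$.

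For $j>i$ the branch $h_j$ passes through $\Xi_j$, hence through $\Xi_{i+1}$. So on this branch
$$(\operatorname{ord}u_i,\operatorname{ord}z_i)=(n_j/n_{i+1})\,(a_{i+1},b_{i+1}), \tag{4.4.1}$$
and $z_i^{a_{i+1}}/u_i^{b_{i+1}}$ has the value $\xi_{i+1}$ which defines $\Xi_{i+1}$. The Newton polygon of an irreducible germ has one face, whose face function is a power of a binomial. This gives the expansion of $h_j$.

The expansion yields
$$\nu_{i+1}(h_j)=a_{i+1}\nu_i(h_j)+a_{i+1}b_{i+1}n_j/n_{i+1}.$$
Together with $\nu_0(h_j)=0$, this proves the formula for the multiplicities. The intersection number is the order of $h_i=u_i^{\nu_i(h_i)}z_i$ on $h_j$, which is computed by (4.4.1). Q.E.D.

**C. Comparison with the Tschirnhausen tower.** The formulas in (2) use only that each $h_i$ is a curvette of maximal contact. The following application of the Tschirnhausen operator of [2] therefore recovers [3, Theorem (4.5)].

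**Proposition (4.5).** *Let $\Xi$ be a center of degree $a$ with $f_\Xi=f$, and assume that $d=n/a$ is non-zero in $k$. Then the $d$-th approximate root of $f$ is a curvette of maximal contact at $\Xi$.*

*Proof.* We may assume $d\ge2$. Let $\varphi$ be a curvette of maximal contact $\gamma$, and put $z=\tilde\varphi$. Write $f=\varphi^d+c_1\varphi^{d-1}+\dots+c_d$ with $c_j\in V_a$. The non-zero terms have the form $\text{unit}\cdot u^\alpha z^{d-j}$, with distinct exponents of $z$. Since $m(f)=d$, we must have $\nu(f)=d\nu(\varphi)$.

Give $u$ and $z$ the weights $1$ and $\gamma$. For each branch $g$ of $f$, the weighted order of $\tilde g$ is $\gamma\,m(g)$. Hence $f$ and $\varphi^d$ have the same weighted order, and no term has a smaller one. So $\nu(c_1)\ge\nu(\varphi)+\gamma$, and $\varphi+c_1/d$ is again a curvette of maximal contact. Replacing $\varphi$ by it lowers $\deg c_1$. After finitely many steps $c_1=0$, and then $\varphi$ is the approximate root. Q.E.D.

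**Example (4.6).** Let $p=0$ and $f=(y-x)(y^2-x^5)$. Apart from $f$, the only approximate root is $y-x/3$. After one blowing-up it misses the center $y/x=0$, where the curve still has a cusp. The trace gives
$$H_2=2x^2\big((1+3x^3)y^2-x(1-x^3)y-2x^5(1+x^3)\big).$$
Its roots are $x+\cdots$ and $-2x^4+\cdots$, so $H_2$ has maximal contact at that center.

**Example (4.7).** Let $p=2$ and $f=y^4+x^2+x^3$, with parametrization $x=T^4$, $y=T^2+T^3$. The square and fourth approximate roots are not defined, and $\partial f/\partial y=0$. We may take $q=4$ and $\lambda=y^3$. Then $\mu_i=\sigma_4((x^2+x^3)^i)$, so $(\mu_0,\mu_1,\mu_2,\mu_3)=(1,0,x,x^2)$. We obtain
$$H_1=y,\qquad H_2=x(y^2+xy+x).$$
On the curve $y^2+xy+x=T^7$, and the weight vectors are $(2,1)$ and $(2,3)$.

## §5. A criterion for irreducibility and equi-singularity

Theorem (6.2) of [3] is a sufficient condition for equi-singularity, for families whose approximate roots do not depend on the parameter. We give a necessary and sufficient condition with no such hypothesis. Other irreducibility criteria use approximate roots [1] or the discriminant of $f-t$ [6].

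Let $f$ be a square-free Weierstrass polynomial with a faithful mean, and put $D_a=v(\Delta_a)$. For the trace, these are the orders of the subdiscriminants of $f$. Start with $n_0=1$. As long as $n_i<n$, put
$$\theta_{i+1}=\min_{2\le r\le n/n_i}\frac{D_{rn_i}-rD_{n_i}}{r(r-1)},$$
and let $a_{i+1}$ be the largest $r$ attaining the minimum. If the reduced denominator of $\theta_{i+1}$ is $a_{i+1}$, continue with $n_{i+1}=n_ia_{i+1}$. Otherwise stop.

**Theorem (5.1).** *The polynomial $f$ is irreducible if and only if this procedure reaches $n_N=n$. In that case its weight vectors $(a_i,b_i)$ are given by*
$$b_1/a_1=\theta_1,\qquad b_{i+1}/a_{i+1}=\theta_{i+1}-a_i^2\theta_i .$$
*In particular, the members of a family of such polynomials are branches with the same weight vectors if and only if the procedure reaches $n$ for each of them with the same numbers $\theta_i$.*

*Proof.* Let $\Xi$ be a center of degree $a<n$ with $f_\Xi=f$. Put $\varphi=H_a/\Delta_a$ and $z=\tilde\varphi$. Write $\gamma(\varphi)=b/e$ in lowest terms, and put $\theta=\nu(\varphi)+b/e$.

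The function $t=z^e/u^b$ has a finite value $c$ on each branch of $f$. Let $s\ge1$ be the number of distinct non-zero values. Put $\epsilon=1$ if the value $0$ occurs and $\epsilon=0$ otherwise, and let $r_0=es+\epsilon$. By (3.4) and Lemma (3.5), $2\le r_0\le n/a$. We claim that for $1\le r\le n/a$
$$D_{ra}-rD_a\ge r(r-1)\theta, \tag{5.1.1}$$
with equality for $r=r_0$ and strict inequality for $r>r_0$.

Use the basis $P_\alpha\varphi^j$ $(0\le\alpha<a,\ 0\le j<r)$ of $V_{ra}$, with $P_\alpha$ as in Lemma (3.2)(3). Its Gram determinant for the form $\ell(PP')$ is $\tau^{2r}\Delta_{ra}$, where $\tau$ is the determinant of $P_0,\dots,P_{a-1}$ in the monomial basis. The vector $P_\alpha\varphi^j$ has *weight* $a\,w_f(P_\alpha\varphi^j)=\alpha+j\theta$. An entry between vectors of weights $\omega,\omega'$ has order at least $(\omega+\omega')/a$. Therefore
$$2r\,v(\tau)+D_{ra}\ge r(a-1)+r(r-1)\theta . \tag{5.1.2}$$
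Equality holds exactly when the matrix of the coefficients of $x^{(\omega+\omega')/a}$ is invertible.

This matrix splits into blocks, pairing the class of $\omega$ modulo $a\mathbf Z$ with that of $-\omega$. After multiplication by powers of $x$, the basis vectors in the class of $\omega$ become unit multiples of the monomials $u^\alpha z^j$ with $\alpha\in\mathbf Z$, $0\le j<r$ and $\alpha+jb/e=\omega$. The product of two monomials of opposite weights is a power of $t$.

Let $g_c$ be the product of the branches on which $t$ has the value $c$, and let $\rho_c\in k^*$ be the residue of $\ell(\mathbf 1_{g_c})$ modulo $x$. If a polynomial $W$ equals $Ut^i$ for a unit $U$, then $w_f\big(W-U(\Xi)\sum_cc^i\mathbf 1_{g_c}\big)>0$. Hence
$$\ell(W)\equiv U(\Xi)\sum_c\rho_cc^i\pmod x .$$
Up to scaling of rows and columns, the blocks are thus of two kinds:
$$\Big(\sum_c\rho_cc^{i+i'}\Big)_{ei<r,\ ei'<r},\qquad \Big(\sum_c\rho_cc^{i+i'+1}\Big)_{j_0+ei<r,\ e-j_0+ei'<r}\quad(0<j_0<e).$$

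For $r=1$ the only block is $\sum\rho_c$, the residue of $\ell(1)$, which is non-zero. So $2v(\tau)+D_a=a-1$, and (5.1.2) becomes (5.1.1).

For $r=r_0$ the blocks are square, of sizes $s+\epsilon$ and $s$ respectively. Each is a product of two Vandermonde matrices and an invertible diagonal matrix. So equality holds.

For $r>r_0$, the weighted homogeneous polynomial $z^\epsilon\prod_{c\ne0}(z^e-cu^b)$ gives a vector in the kernel. Indeed, its product with any monomial of opposite weight is a polynomial in $t$ vanishing at all the values $c$. The claim is proved.

Consequently, when $n_i=a$, the procedure finds $\theta_{i+1}=\theta$ and $a_{i+1}=r_0$. The denominator of $\theta$ is $e$, so the procedure continues exactly when $s=1$ and $\epsilon=0$. By (3.4), this means that all branches pass through one new center, of degree $ae$.

We apply this inductively, starting at the origin. For a branch the procedure always continues. Conversely, if all branches of $f$ pass through a center of degree $n$, then $f$ is irreducible by Lemma (3.2)(1). Finally $\theta_{i+1}=\nu_i(h_i)+b_{i+1}/a_{i+1}$, and Theorem (4.4) gives $\nu_0(h_0)=0$ and $\nu_i(h_i)=a_i^2\theta_i$. Q.E.D.

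## §6. Three families showing sharpness

Let $p>0$. Unlike the Tschirnhausen construction, ours uses $q$-th roots of coefficients, a division by $\Delta_a$ to obtain monic polynomials, and a general $\lambda$ in the reducible case. We take these in turn.

**Proposition (6.1).** *Let $q=p^e$ with $e\ge2$, and put $M=q/p+1$. For $t\in k^*$, the polynomial*
$$f_t=y^p-x^{(p-1)M}y-tx^p$$
*is a branch with $q(f_t)\le q$. In every curve $y=c(x)$ of maximal contact at the origin, the coefficient of $x^{M-1}$ is $t^{1/q}$.*

Thus no formula can manage with roots of order lower than $q(f)$.

*Proof.* Let $Y^p-Y=t^{1/q}/x$, so that $v(Y)=-1/p$. Then
$$\beta=x^MY^q=x^M\Big(Y+\sum_{i=0}^{e-1}(t^{1/q}/x)^{p^i}\Big)$$
is a root of $f_t$ and generates $K(Y)$. So $f_t$ is irreducible, and $1/Y$ is a uniformizer. We have
$$Y^{-q}=\big(x^{q-(p-1)M}\beta^{p-1}-x^q\big)/t\in\mathcal O[\beta],$$
because $q-(p-1)M=q/p-p+1>0$. Hence $q(f_t)\le q$. Maximal contact requires $v(\beta-c)\ge M-1/p$. This determines $c$ modulo $x^M$ and gives the stated coefficient. Q.E.D.

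**Proposition (6.2).** *Let $a\ge2$ and $p\mid d$. There is a family $f_t\in k[t,x,y]$ of degree $ad$ with the following property. For $t\ne0$, $f_t$ is a branch through a center of degree $a$, and in every curvette of maximal contact at this center, the coefficient of $x^2y^{a-1}$ is $-t^{-\rho}$ for a fixed rational number $\rho>0$.*

So a monic formula of degree $a$ which is polynomial in the coefficients of $f$ and their $p$-power roots exists only if $p\nmid n/a$ or $a=1$. In these two cases it is given by the approximate root and by $y-\sigma_q(s_q)$ respectively.

*Proof.* Put $s=3a-1$. Write $ps=ai+j$ and $ds+1=ai'+j'$ with $0\le j,j'<a$. Then $i=\lfloor3p-p/a\rfloor>2p$. Let
$$f_t=\big((y^a-tx)^p-x^iy^j\big)^{d/p}+x^{i'}y^{j'} .$$
For $t\ne0$, use the coordinates $y$ and $h=y^a-tx-t^{-i/p}y^s$, with weights $1$ and $s$. Then $x=t^{-1}y^a+(\text{weight}\ge a+3)$. It follows that
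$$(y^a-tx)^p-x^iy^j=h^p+(\text{weight}\ge ps+3),$$
$$f_t=h^d+t^{-i'}y^{ds+1}+(\text{weight}\ge ds+2).$$
Since $\gcd(d,ds+1)=1$, $f_t$ is a branch. On it, $y$, $x$ and $h$ have orders $d$, $ad$ and $ds+1$.

This branch passes through the center $y^a/x=t$ of degree $a$. The polynomial
$$\varphi=y^a-tx-t^{2-i/p}x^2y^{a-1}=h+(\text{weight}\ge s+3)$$
is a curvette there, of order $ds+1$ on $f_t$. By Proposition (4.1) and (3.3.1), a curvette of maximal contact has order at least $ds+1$. So it differs from $\varphi$ by an element of $V_a$ of order greater than $ds$. The monomials $x^\alpha y^\beta$ with $\beta<a$ have the distinct orders $d(a\alpha+\beta)$, and $x^2y^{a-1}$ has order $ds$. Its coefficient is therefore the same as in $\varphi$. Q.E.D.

**Proposition (6.3).** *The reduced polynomials $f_t=y^p-x^{p-1}y-tx^p$, $t\in k$, admit no family of faithful means $\ell_t$ for which the Taylor coefficients of the $\ell_t(y^i)$ are polynomials in $p$-power roots of $t$.*

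*Proof.* For $\theta\in k$ and $t=\theta^p-\theta$, the factor $g=y-\theta x$ of $f_t$ has $\mathbf 1_g=1-(y/x-\theta)^{p-1}$. The residue $\rho(\theta)$ of $\ell_t(\mathbf 1_g)$ modulo $x$ would be a polynomial in a $p$-power root of $\theta$ without zeros, hence a constant. Then $\ell_t(1)\equiv\sum_{j\in\mathbf F_p}\rho(\theta+j)=0$ modulo $x$, a contradiction. Q.E.D.

This last proposition concerns means. It does not exclude a construction of another kind which needs no auxiliary choice.

## §7. Projective curves

One motivation of [3] was the study of global curves, and there a single point at infinity is treated. Theorem (4.3) allows factors which miss the center, so we can treat all points at once.

Let $C\subset\mathbf P^2$ be a reduced curve of degree $n$. Choose coordinates with $(0:1:0)\notin C$, so that its affine equation $F(x,y)$ is monic of degree $n$ in $y$. At a point of $C$ we use the local coordinates
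$$(x',y')=(x-x_0,\ y-y_0)\qquad\text{or}\qquad(x',y')=(1/x,\ y/x-y_0).$$

**Theorem (7.1).** *There is a $k(x)$-linear form $\ell$ on $k(x)[y]$ whose Hankel polynomials $H_1,\dots,H_n$ supply the coordinates of a resolution tower, as in Theorem (4.4)(1), at every singular point of $C$. If $p=0$, one can take the trace of $k(x)[y]/(F)$.*

*Proof.* At each point the local equation is a monic polynomial $f\in k[x'][y']$ of degree $n$. It is square-free over $k((x'))$, since this field is separable over $k(x)$. The $H_a$ with $\Delta_a\ne0$ are characterized by orthogonality. So they change only by scalars when $y$ is replaced by $y'$ or $\ell$ is rescaled. It therefore suffices that, at each singular point, $\ell$ extends to a non-zero scalar multiple of a faithful mean of $f$ over $k((x'))$. For $p=0$ the trace has this property.

Let $p>0$. Let $\mathcal C$ be the Cartier operator on $\Omega_{k(x)/k}$. For $q=p^e$ and any local parameter $x'$, it satisfies $\mathcal C^e(b\,dx'/x')=\sigma_q(b)\,dx'/x'$, with $\sigma_q$ taken with respect to $x'$. For a $k(x)$-linear map $L:k(x)[y]/(F)\to\Omega_{k(x)/k}$, put
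$$\ell(P)=\mathcal C^e(L(P^q))/dx .$$
At each singular point, this is a non-zero scalar multiple of the form which Proposition (2.2) attaches to $L/(dx'/x')$. For large $q$, that form is a faithful mean provided that $L(\mathbf 1_g)$ has non-zero residue at $x'=0$ for every factor $g$ of $f$.

This condition on $L$ is open in the $x'$-adic topology. It is non-empty, because the values on the primitive idempotents can be prescribed freely and $k$ is infinite. It depends only on the place of $k(x)$ below the point. By weak approximation, one $L$ satisfies it at the finitely many places below the singular points of $C$. It remains to take $q$ large. Q.E.D.

## References

[1] S. S. Abhyankar, *Irreducibility criterion for germs of analytic functions of two complex variables*, Adv. Math. 74 (1989), 190–257.

[2] S. S. Abhyankar and T. T. Moh, *Newton–Puiseux expansion and generalized Tschirnhausen transformation I, II*, J. Reine Angew. Math. 260 (1973), 47–83; 261 (1973), 29–54.

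[3] N. A'Campo and M. Oka, *Geometry of plane curves via Tschirnhausen resolution tower*, Osaka J. Math. 33 (1996); arXiv:alg-geom/9508007.

[4] M. Alberich-Carramiñana, J. Guàrdia, E. Nart, A. Poteaux, J. Roé and M. Weimann, *Polynomial factorization over henselian fields*, arXiv:2207.02139.

[5] E. R. García Barroso, P. D. González Pérez and P. Popescu-Pampu, *The combinatorics of plane curve singularities. How Newton polygons blossom into lotuses*, arXiv:1909.06974.

[6] E. R. García Barroso and J. Gwoździewicz, *A discriminant criterion of irreducibility*, arXiv:0911.3771.

[7] E. R. García Barroso and J. Gwoździewicz, *Decompositions of the higher order polars of plane branches*, arXiv:1602.01143.

[8] E. R. García Barroso and A. Płoski, *An approach to plane algebroid branches*, arXiv:1208.0913.

[9] P. D. González Pérez, *Toric embedded resolutions of quasi-ordinary hypersurface singularities*, arXiv:math/0306270.

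[10] B. Gryszka, *Approximate roots of quasi-ordinary polynomials*, Dissertationes Math. 572 (2022), 1–48.

[11] J. Gwoździewicz and A. Płoski, *On the approximate roots of polynomials*, Ann. Polon. Math. 60 (1995), 199–210.

[12] Lê Dũng Tráng and M. Oka, *On resolution complexity of plane curves*, Kodai Math. J. 18 (1995), 1–36.

[13] D. A. Leonard and R. Pellikaan, *Integral closures and weight functions over finite fields*, Finite Fields Appl. 9 (2003), 479–504.

[14] S. MacLane, *A construction for absolute values in polynomial rings*, Trans. Amer. Math. Soc. 40 (1936), 363–395.

[15] A. Poteaux and M. Weimann, *Computing the equisingularity type of a pseudo-irreducible polynomial*, arXiv:1911.05596.

[16] G. Szegő, *Orthogonal polynomials*, Amer. Math. Soc. Colloq. Publ. 23, 1939.
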